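\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\SPD}[1]{\mathbb S^{#1}_{++}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}

\title{The inductive Thompson mean:\\ ergodic convergence and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inductive Thompson mean of Mostajeran, Da Costa, Van Goffrier and Sepulchre averages symmetric positive definite (SPD) matrices using only extreme generalized eigenvalues. It is the limit of a recursion that visits finitely many matrices in cyclic order. We extend the mean to all probability measures with a finite first moment on the interior of a closed normal cone in a Banach space, and prove that the recursion converges to it almost surely for every integrable ergodic sequence of data. For cyclic data we prove an error bound $O(i^{-\lambda})$ after $i$ steps, with an explicit exponent $\lambda$ that cannot be improved. The worst possible exponent for $k$ matrices of size $n$ is $1$ if $\min(n,k)\le2$, is $1/k$ if $\min(n,k)=3$, and is $0$ otherwise. Since the recursion can thus be extremely slow, we also show that a fixed point iteration based on the same eigenvalue computations converges globally and linearly.
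\end{abstract}

\section{Introduction}\label{sec:intro}

Covariance matrices, diffusion tensors and kernel matrices belong to the cone $\SPD n$ of $n\times n$ SPD matrices, and averaging them is a basic step in their statistical analysis. The Riemannian (Karcher) mean is invariant under congruences, but it is expensive to compute for large $n$ and it destroys sparsity. Mostajeran, Da Costa, Van Goffrier and Sepulchre \cite{MDVS,MDVS2} proposed an alternative built on a geodesic $X*_tY$ of the Thompson metric due to Nussbaum \cite{Nus}. This geodesic is a linear combination of $X$ and $Y$, with coefficients determined by the two extreme eigenvalues of $YX^{-1}$. Given data $Y_1,Y_2,\dots$ and an initial point $X_1$, consider the recursion
\begin{equation}\label{eq:rec}
X_{i+1}=X_i*_{\frac1{i+1}}Y_i,\qquad i\ge1.
\end{equation}
The main theorem of \cite{MDVS} concerns \emph{cyclic} data, $Y_{i+k}=Y_i$. It states that $X_i$ converges to the unique point $X^*$ at which the initial velocities of the geodesics to $Y_1,\dots,Y_k$ add up to zero. A remark there extends this to finite-dimensional cones under a local Lipschitz assumption. No rate of convergence is stated.

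Recursions of this form are well understood for Riemannian geodesics, and more generally in Hadamard spaces. Sturm \cite{Stu} proved a law of large numbers for independent data. Holbrook \cite{Hol} treated cyclic sequences of matrices, and Lim and P\'alfia \cite{LP14} extended his theorem to Hadamard spaces. Antezana, Ghiglioni and Stojanoff \cite{AGS} considered data generated by ergodic translations of compact abelian groups. For positive operators, Lim and P\'alfia \cite{LP20} proved a strong law for the Karcher mean under a first moment condition. L\'eka and P\'alfia \cite{LeP24,LeP26} obtained strong laws for resolvent iterations associated with flows that contract the Thompson metric, and for generalized operator means under an $L\log^+L$ condition.

These results do not cover \eqref{eq:rec}. The basic estimates for the map $X\mapsto X*_tY$ are those of Nussbaum and Walsh \cite{NW}. As the points move apart, their constant for the Thompson metric exceeds one, and their constant for the Hilbert metric tends to one exponentially fast. This leaves two natural questions. Does \eqref{eq:rec} converge for all integrable ergodic data, as the arithmetic mean does? For cyclic data, does it converge at the rate $1/i$ of the arithmetic mean? We show that the first answer is yes and the second is no, and we determine the rate that holds instead.

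\subsection{Hilbert and Thompson geometries}

Throughout, $V$ is a real Banach space ordered by a closed normal cone with non-empty interior $\Omega$. Here normal means that $0\le U\le U'$ implies $\|U\|\le C\|U'\|$ for a fixed $C$. Examples of $\Omega$ are $\SPD n$, the interior of any closed solid cone in finite dimensions, and the positive invertible elements of a unital $C^*$-algebra. For $X\in\Omega$ and $U\in V$, put
\begin{gather*}
\alpha_X(U)=\sup\{c:cX\le U\},\qquad \beta_X(U)=\inf\{c:U\le cX\},\\
\|U\|_X=\max\{\beta_X(U),-\alpha_X(U)\},\qquad |U|_X=\beta_X(U)-\alpha_X(U).
\end{gather*}
In $\SPD n$, the numbers $\alpha_X(U)$ and $\beta_X(U)$ are the extreme eigenvalues of $UX^{-1}$. The Hilbert and Thompson distances are
\[
d_H(X,Y)=\log\frac{\beta_X(Y)}{\alpha_X(Y)},\qquad
d_T(X,Y)=\max\{\log\beta_X(Y),-\log\alpha_X(Y)\}.
\]
We use the following standard facts \cite{LN,Nus,Tho}. Each $\|\cdot\|_X$ is equivalent to the norm of $V$. The metric $d_T$ is complete and induces the norm topology, and $d_H\le2d_T$ is a metric on the rays of $\Omega$. If $\|H\|_Z\le\frac12$, then $d_T(Z,Z+H)\le2\|H\|_Z$. A \emph{state at $Z\in\Omega$} is a positive linear functional $\omega$ with $\omega(Z)=1$. These states form a weak* compact convex set, on which $\omega(U)$ has minimum $\alpha_Z(U)$ and maximum $\beta_Z(U)$. On a slice $\{X\in\Omega:\omega(X)=1\}$ we have $d_T\le d_H$.

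Our rates are expressed through the function
\[
\kappa(D)=\frac{D}{e^D-1},\qquad\kappa(0)=1.
\]
It is decreasing and convex on $[0,\infty)$, with $\kappa'(0)=-\frac12$, and $\kappa(D)+D=e^D\kappa(D)$. In particular $w(D)=(1-\kappa(D))/D$ decreases from $w(0)=\frac12$ to $0$.

\subsection{Paper organization and contributions}

In Section~\ref{sec:geo} we prove contraction inequalities for $X\mapsto X*_tY$ in which only one of the two points being compared needs to be near $Y$. This is what allows unbounded data.

In Section~\ref{sec:mean} we construct the mean of every probability measure with a finite first moment, and give a linearly convergent iteration for it (Theorem~\ref{thm:exist}). We then find a necessary and sufficient condition for the convergence of \eqref{eq:rec}, valid for all data sequences that are bounded on average (Theorem~\ref{thm:crit}). It implies almost sure convergence for integrable ergodic data, and the moment condition is necessary for independent data (Theorem~\ref{thm:erg}).

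In Section~\ref{sec:rate} we return to cyclic data. Theorem~\ref{thm:rate} gives
\[
d_T(X_i,X^*)=O(i^{-\lambda}),\qquad
\lambda=\frac1k\sum_{j=1}^k\kappa\big(d_H(X^*,Y_j)\big)\ge\kappa(R),
\]
where $R>0$ is the Hilbert diameter of the data. Theorem~\ref{thm:exact} identifies the exact exponent, whenever it is below one, for matrices with simple extreme eigenvalues. Theorem~\ref{thm:opt} shows that $\lambda$ is optimal and that $\kappa(R)$ is optimal up to a universal factor. It also finds the worst exponent for every $n$ and $k$. For example, for the data
\begin{equation}\label{eq:example}
\diag(1000,1,2,2),\quad\diag(1,1000,2,2),\quad\diag(2,2,1000,1),\quad\diag(2,2,1,1000),
\end{equation}
and an open dense set of initial points, the error eventually exceeds $i^{-0.014}$.

Several ingredients come from earlier work. Up to normalization, the fixed point map of Section~\ref{sec:mean} is the one to which Brouwer's theorem is applied in \cite{MDVS}. Proving that such a map contracts Hilbert's metric is the method of Birkhoff \cite{Bir}, which Sra \cite{Sra} used for a matrix median. The separation of projective and radial convergence follows \cite{MDVS}. The constant $\kappa$, evaluated at the diameter of the data together with $X_1$, also appears in that proof, from which a projective rate could be extracted. Our comparison sequence in Theorem~\ref{thm:crit} is a form of the perturbed state method of stochastic approximation \cite{KY}.

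\section{Geodesics}\label{sec:geo}

Let $X,Y\in\Omega$, and write $\alpha=\alpha_X(Y)$, $\beta=\beta_X(Y)$ and $D=d_H(X,Y)$. Put $S=(Y-\alpha X)/(\beta-\alpha)$ if $D>0$, and $S=X/2$ if $D=0$. Then $0\le S\le X$, and when $D>0$ we have $\alpha_X(S)=0$ and $\beta_X(S)=1$. Nussbaum's geodesic, extended to all real $t$, is
\begin{equation}\label{eq:geo}
X*_tY=\alpha^t(X-S)+\beta^tS=\varphi_t(\alpha,\beta)Y+\psi_t(\alpha,\beta)X,
\end{equation}
where
\[
\varphi_t(\alpha,\beta)=t\int_0^1\big((1-u)\alpha+u\beta\big)^{t-1}du,\qquad
\psi_t(\alpha,\beta)=\varphi_{1-t}(1/\beta,1/\alpha).
\]
These coefficients satisfy $\psi_t+\alpha\varphi_t=\alpha^t$ and $\psi_t+\beta\varphi_t=\beta^t$. For $0<t<1$ both are positive. Moreover, $\varphi_t$ is then decreasing in each variable and homogeneous of degree $t-1$, while $\psi_t$ is increasing in each variable and homogeneous of degree $t$.

For $c,s,t>0$, formula \eqref{eq:geo} gives the following identities (see also \cite{MDVS}):
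\begin{gather*}
(cX)*_tY=c^{1-t}(X*_tY),\qquad X*_tY=Y*_{1-t}X,\\
X*_s(X*_tY)=X*_{st}Y,\qquad d_T(X,X*_tY)=t\,d_T(X,Y).
\end{gather*}
Hence for $0<t<1$ the map $X\mapsto X*_tY$ is a homeomorphism of $\Omega$, with inverse $X\mapsto Y*_{1/(1-t)}X$.

The initial velocity of the geodesic is
\begin{equation}\label{eq:log}
\Log_XY=(\log\alpha)X+DS=m_X(Y)\,Y+o_X(Y)\,X.
\end{equation}
Here $o_X(Y)=\log\alpha-\kappa(D)$, and $m_X(Y)=m(\alpha,\beta)$ with
\[
m(\alpha,\beta)=\int_0^1\frac{du}{(1-u)\alpha+u\beta}=\frac{\kappa(D)}\alpha .
\]
We will often use the identities
\begin{equation}\label{eq:N}
m_X(Y)\,Y=\kappa(D)X+DS,\qquad\|\Log_XY\|_X=d_T(X,Y).
\end{equation}
As functions of $(\log\alpha,\log\beta)$, the quantities $-\log m$ and $o$ have gradients $(w(D),1-w(D))$ and $(1+\kappa'(D),-\kappa'(D))$. Both gradients are probability vectors. Therefore, for $c>0$,
\begin{equation}\label{eq:mono}
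\begin{gathered}
m_{cX}(Y)=c\,m_X(Y),\qquad o_{cX}(Y)=o_X(Y)-\log c,\\
X\le X'\ \Longrightarrow\ m_X(Y)\le m_{X'}(Y)\ \text{ and }\ o_X(Y)\ge o_{X'}(Y).
\end{gathered}
\end{equation}

\subsection{One-sided metric inequalities}

To compare two points $X,Z\in\Omega$ with $\Delta=d_H(X,Z)$, we rescale $X$ so that $\alpha_Z(X)=1$ and $\beta_Z(X)=e^\Delta$. Let $\alpha,\beta$ belong to the pair $(Z,Y)$, and let $\alpha',\beta'$ belong to $(X,Y)$. Then
\begin{equation}\label{eq:prime}
e^{-\Delta}\alpha\le\alpha'\le\alpha,\qquad e^{-\Delta}\beta\le\beta'\le\beta,\qquad\alpha'\le e^{-\Delta}\beta.
\end{equation}
The last inequality holds because $\alpha'X\le Y\le\beta Z$.

The next lemma is a variant of the inequalities in \cite{NW}, which involve a common bound on $d_H(X,Y)$ and $d_H(Z,Y)$.

\begin{lemma}[One-sided contraction]\label{lem:contr}
Let $X,Y,Z\in\Omega$ and $0<t<1$. Put $D=d_H(Z,Y)$, $\Delta=d_H(X,Z)$ and $\Delta'=d_H(X*_tY,Z*_tY)$. Then
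\begin{align}
e^{\Delta'}-1&\le\big(1-t\kappa(D)\big)(e^\Delta-1),\label{eq:c1}\\
\Delta'&\le(1-te^{-D})\Delta,\label{eq:c2}\\
d_T(X*_tY,Z*_tY)&\le(1-t)\,d_T(X,Z)+t\Delta.\label{eq:c3}
\end{align}
\end{lemma}

\begin{proof}
Rescale $X$ as above. The function $\varphi_t/\psi_t$ is decreasing and homogeneous of degree $-1$. Let $g$ and $g'$ be its values at $(\alpha,\beta)$ and $(\alpha',\beta')$, so that $g\le g'\le e^\Delta g$. The points $Z*_tY$ and $X*_tY$ are multiples of $Z+gY$ and $X+g'Y$. For a state $\omega$ at $Z$, put $y=\omega(Y)\ge\alpha$. Then
\[
\frac{1+g'\alpha}{1+g\alpha}\le\frac{1+g'y}{1+gy}\le\frac{\omega(X+g'Y)}{\omega(Z+gY)}\le\frac{e^\Delta+g'y}{1+gy}\le\frac{e^\Delta+g'\alpha}{1+g\alpha}.
\]
Consequently
\begin{equation}\label{eq:key}
e^{\Delta'}\le\frac{e^\Delta+g'\alpha}{1+g'\alpha}=1+\frac{e^\Delta-1}{1+g'\alpha}.
\end{equation}
Now \eqref{eq:c1} follows from $g'\ge g$ and
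\[
\frac1{1+g\alpha}=1-\frac{\alpha\varphi_t(\alpha,\beta)}{\alpha^t}=1-\frac{e^{tD}-1}{e^D-1}\le1-t\kappa(D),
\]
where the quotient is read as $t$ when $D=0$.

Let $g_0$ be the value of $\varphi_t/\psi_t$ at $(e^{-\Delta},1)$. By \eqref{eq:prime} we have $g'\ge g_0/\beta$, and so $g'\alpha\ge e^{-D}g_0$. The function
\[
h(s)=\log\frac{e^\Delta+sg_0}{1+sg_0}
\]
is non-increasing and convex on $[0,\infty)$, and $h(0)=\Delta$. At $(e^{-\Delta},1)$ we have $\psi_t+\varphi_t=1$ and $\psi_t+e^{-\Delta}\varphi_t=e^{-t\Delta}$, which gives $h(1)=(1-t)\Delta$. Thus \eqref{eq:key} yields $\Delta'\le h(e^{-D})\le(1-te^{-D})\Delta$.

Finally, \eqref{eq:prime} gives $\varphi_t(\alpha',\beta')\le e^{\Delta}\varphi_t(\alpha,\beta)$ and $\psi_t(\alpha',\beta')\le\psi_t(\alpha,\beta)$. Hence $X*_tY\le e^\Delta(Z*_tY)$. Undoing the rescaling, we obtain
\[
\log\beta_{Z*_tY}(X*_tY)\le(1-t)\log\beta_Z(X)+t\Delta.
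\]
This inequality and the one with $X$ and $Z$ exchanged prove \eqref{eq:c3}.
\end{proof}

\begin{lemma}[First-order expansion]\label{lem:lin}
There is an absolute constant $C$ with the following property. If $Y,Z\in\Omega$, $\delta=d_T(Z,Y)$, $\|H\|_Z\le\frac12$, $0\le t\le1$ and $t\delta\le1$, then
\[
\big\|(Z+H)*_tY-(Z+H)-t\Log_ZY\big\|_Z\le Ct(1+\delta)\big(\|H\|_Z+t\delta\big).
\]
\end{lemma}

\begin{proof}
Put $X=Z+H$ and $\varepsilon=d_T(X,Z)\le2\|H\|_Z$. Since $S$ and $X-S$ are non-negative with sum $X$, formulas \eqref{eq:geo} and \eqref{eq:log} give
\[
\|X*_tY-X-t\Log_XY\|_X\le e^{t(\delta+\varepsilon)}-1-t(\delta+\varepsilon)\le Ct^2(\delta^2+\varepsilon^2).
\]
Also $\|\cdot\|_Z\le\frac32\|\cdot\|_X$. By \eqref{eq:mono}, both $\log m_X(Y)-\log m_Z(Y)$ and $o_X(Y)-o_Z(Y)$ lie in $[-\varepsilon,\varepsilon]$. Furthermore $\|m_Z(Y)Y\|_Z\le1+2\delta$ and $|o_Z(Y)|\le1+\delta$. It follows that $\|\Log_XY-\Log_ZY\|_Z\le C(1+\delta)\|H\|_Z$. Combining the two estimates proves the lemma.
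\end{proof}

\section{Inductive mean of a probability measure}\label{sec:mean}

Let $\mathcal P^1$ be the set of Borel probability measures $\mu$ on $\Omega$ that are concentrated on a separable set and satisfy $\int d_T(Z,Y)\,d\mu(Y)<\infty$ for some, and hence every, $Z\in\Omega$. For $\mu\in\mathcal P^1$ we consider the equation
\begin{equation}\label{eq:mean}
\int\Log_XY\,d\mu(Y)=0.
\end{equation}
For the uniform measure on $Y_1,\dots,Y_k$, this is the equation that characterizes the mean in \cite{MDVS}. Its left side is $F(X)+\bar o(X)X$, where
\[
F(X)=\int m_X(Y)\,Y\,d\mu(Y),\qquad\bar o(X)=\int o_X(Y)\,d\mu(Y).
\]
By \eqref{eq:N} the Bochner integrals exist and $F(X)\in\Omega$. By \eqref{eq:mono} the map $F$ is order-preserving and homogeneous of degree one. We write $\bar D(X)=\int d_H(X,Y)\,d\mu(Y)$.

\subsection{Existence and computation}

\begin{lemma}\label{lem:F}
Let $X,Z\in\Omega$, $\Delta=d_H(X,Z)$ and $\bar D=\bar D(Z)$. Then
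\[
e^{d_H(F(X),F(Z))}-1\le\frac{\bar D}{\bar D+\max\{\kappa(\bar D),\Delta e^{-\bar D}\}}\,(e^\Delta-1)\le(1-e^{-\bar D})(e^\Delta-1).
\]
\end{lemma}

\begin{proof}
Rescale $X$ as in \eqref{eq:prime}, and let $\alpha,\beta,D,S$ belong to the pair $(Z,Y)$. Put $\theta=m_X(Y)/m_Z(Y)\in[1,e^\Delta]$. By \eqref{eq:N},
\[
F(Z)=\int(\kappa(D)Z+DS)\,d\mu,\qquad F(X)=\int\theta\,(\kappa(D)Z+DS)\,d\mu.
\]
Let $a=\int\kappa(D)\,d\mu$ and $b=\int\theta\kappa(D)\,d\mu$, so that $a\le b\le e^\Delta a$. For a state $\omega$ at $Z$, put $u=\int D\,\omega(S)\,d\mu\in[0,\bar D]$. Then
\[
\frac{b+\bar D}{a+\bar D}\le\frac{b+u}{a+u}\le\frac{\omega(F(X))}{\omega(F(Z))}\le\frac{b+e^\Delta u}{a+u}\le\frac{b+e^\Delta\bar D}{a+\bar D}.
\]
Hence $e^{d_H(F(X),F(Z))}-1\le\frac{\bar D}{\bar D+b}(e^\Delta-1)$.

By Jensen's inequality, $b\ge a\ge\kappa(\bar D)$. By \eqref{eq:prime} we also have
\[
\theta\kappa(D)=\alpha\,m_X(Y)\ge\alpha\,m(e^{-\Delta}\beta,\beta)\ge\Delta e^{-D},
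\]
so $b\ge\Delta e^{-\bar D}$, again by Jensen's inequality. The last inequality of the lemma follows from $\bar D/(\bar D+\kappa(\bar D))=1-e^{-\bar D}$.
\end{proof}

\begin{theorem}[Existence and computation]\label{thm:exist}
For every $\mu\in\mathcal P^1$, equation \eqref{eq:mean} has a unique solution $X^*=M(\mu)$ in $\Omega$. Put $\bar D=\bar D(X^*)$ and
\[
\mathcal N(X)=\exp\big(\bar o(X)+\beta_X(F(X))\big)\,X.
\]
Then for all $X\in\Omega$ and $p\ge1$,
\[
d_T\big(\mathcal N(F^p(X)),X^*\big)\le(2+\bar D)\,(1-e^{-\bar D})^p\,\big(e^{d_H(X,X^*)}-1\big).
\]
\end{theorem}

\begin{proof}
Fix $Z\in\Omega$ and let $c=d_H(F(Z),Z)$. By Lemma~\ref{lem:F}, the map $F$ is non-expansive for $d_H$, and $d_H(F(X),F(Z))-d_H(X,Z)\to-\infty$ as $d_H(X,Z)\to\infty$. So there is $\Delta_0$ such that $d_H(F(X),Z)\le d_H(X,Z)$ whenever $d_H(X,Z)\ge\Delta_0$. The closed Hilbert ball of radius $\Delta_0+c$ about $Z$ is therefore invariant under $F$.

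The function $\bar D(\cdot)$ is bounded on this ball, so Lemma~\ref{lem:F} shows that $d_H(F^{p+1}(Z),F^p(Z))$ decays geometrically. After normalization to a slice, the points $F^p(Z)$ form a Cauchy sequence for $d_T$. Its limit $\hat X$ satisfies $F(\hat X)=\rho\hat X$ for some $\rho>0$. By Lemma~\ref{lem:F}, no other ray is fixed by $F$. Every solution of \eqref{eq:mean} spans a fixed ray, and a point $X$ of the fixed ray is a solution exactly when $\bar o(X)=-\rho$. By \eqref{eq:mono} there is exactly one such point $X^*$. Note that $\rho\le1+\bar D$ by \eqref{eq:N}.

The map $\mathcal N$ is constant on rays. If $X^*\le X\le e^\Delta X^*$, then $\bar o(X)+\rho\in[-\Delta,0]$ and $\beta_X(F(X))\in[\rho e^{-\Delta},\rho e^\Delta]$. Hence
\[
d_T(\mathcal N(X),X^*)\le\Delta+\rho(e^\Delta-1)\le(2+\bar D)(e^\Delta-1).
\]
Apply this to $F^p(X)$, and use Lemma~\ref{lem:F} $p$ times with $Z=X^*$.
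\end{proof}

For $k$ matrices, one evaluation of $F$ requires the extreme eigenvalues of $k$ pencils, as does one cycle of \eqref{eq:rec}. Each $F^p(X)$ with $p\ge1$ is a positive combination of the data, so the iteration preserves sparsity and any other linear structure.

\subsection{Convergence}

\begin{theorem}[Convergence criterion]\label{thm:crit}
Let $Z\in\Omega$, and let $(Y_i)$ be a sequence in $\Omega$ with $\sup_i\frac1i\sum_{j\le i}d_T(Z,Y_j)<\infty$. For any $X_1\in\Omega$, the sequence \eqref{eq:rec} converges to $Z$ if and only if
\[
W_i:=\frac1i\sum_{j<i}\Log_ZY_j\longrightarrow0.
\]
\end{theorem}

\begin{proof}
Write $\|\cdot\|=\|\cdot\|_Z$, $t_i=1/(i+1)$ and $\delta_i=d_T(Z,Y_i)$. Choose $A\ge1$ with $\sum_{j\le i}\delta_j\le Ai$ for all $i$. We note that
\begin{equation}\label{eq:ces}
\eta_j\to0\quad\Longrightarrow\quad\frac1i\sum_{j\le i}(1+\delta_j)\eta_j\to0.
\end{equation}

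Suppose first that $W_i\to0$. We compare $X_i$ with $Z_i=Z+W_i$, which lies in $\Omega$ for large $i$. All estimates below are for large $i$. Since $W_{i+1}=(1-t_i)W_i+t_i\Log_ZY_i$, we have
\[
t_i\delta_i\le\eta_i:=\|W_i\|+\|W_{i+1}\|\to0
\]
and
\[
Z_i*_{t_i}Y_i-Z_{i+1}=\big(Z_i*_{t_i}Y_i-Z_i-t_i\Log_ZY_i\big)+t_iW_i.
\]
Lemma~\ref{lem:lin} therefore gives
\begin{equation}\label{eq:defect}
\varepsilon_i:=d_T(Z_i*_{t_i}Y_i,Z_{i+1})\le Ct_i(1+\delta_i)\eta_i.
\end{equation}

\emph{Projective convergence.} Let $u_i=d_H(X_i,Z_i)$. Since $d_H(Z_i,Y_i)\le2\delta_i+1$, inequality \eqref{eq:c2} gives
\[
u_{i+1}\le(1-t_ie^{-2\delta_i-1})u_i+2\varepsilon_i.
\]
Consider the $3i$ indices $i\le j<4i$. At most $i$ of them have $\delta_j>4A$, and all of them have $t_j\ge1/(4i)$. So the product of the corresponding contraction factors is at most $q=\exp(-\frac12e^{-8A-1})<1$. By \eqref{eq:ces} and \eqref{eq:defect}, $\sum_{i\le j<4i}\varepsilon_j\to0$. Thus
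\[
u_{4i}\le qu_i+o(1),\qquad\max_{i\le j\le4i}u_j\le u_i+o(1).
\]
The first inequality shows that $u_i\to0$ along the powers of $4$, and the second extends this to all $i$.

\emph{Radial convergence.} Let $v_i=d_T(X_i,Z_i)$. By \eqref{eq:c3} and \eqref{eq:defect},
\begin{equation}\label{eq:radial}
(i+1)v_{i+1}\le iv_i+u_i+C(1+\delta_i)\eta_i.
\end{equation}
Summing and using \eqref{eq:ces}, we find $v_i\to0$. Hence $X_i\to Z$.

Conversely, suppose that $H_i=X_i-Z\to0$. Then $t_id_T(X_i,Y_i)=d_T(X_i,X_{i+1})\to0$, so $t_i\delta_i\to0$. For large $i$, Lemma~\ref{lem:lin} gives
\[
\big\|(i+1)H_{i+1}-iH_i-\Log_ZY_i\big\|\le C(1+\delta_i)\big(\|H_i\|+t_i\delta_i\big).
\]
Summing and using \eqref{eq:ces}, we obtain $H_i-W_i\to0$, and so $W_i\to0$.
\end{proof}

The criterion applies to cyclic data, and so contains the convergence theorem of \cite{MDVS}. It applies equally to any ordering of finitely many points in which each point has a limiting frequency. Its main consequence is the following.

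\begin{theorem}[Ergodic theorem]\label{thm:erg}
Let $(Y_i)$ be a stationary ergodic sequence of random elements of $\Omega$ whose common law $\mu$ is concentrated on a separable set.
\begin{enumerate}
\item If $\mu\in\mathcal P^1$, then almost surely $X_i\to M(\mu)$ for every initial point $X_1$.
\item If the $Y_i$ are independent and $\mu\notin\mathcal P^1$, then almost surely $(X_i)$ diverges for every initial point $X_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Take $Z=M(\mu)$. Birkhoff's ergodic theorem holds for Bochner integrable functions \cite[Section~4.2]{Kre}. It shows that almost surely the averages of $d_T(Z,Y_j)$ converge and $W_i\to\int\Log_ZY\,d\mu=0$. Now apply Theorem~\ref{thm:crit}.

2. Fix $Z\in\Omega$. By the second Borel--Cantelli lemma, almost surely $d_T(Z,Y_i)>i$ for infinitely many $i$. But if $(X_i)$ converges in $\Omega$, then $d_T(X_i,Y_i)=(i+1)d_T(X_i,X_{i+1})=o(i)$, and so $d_T(Z,Y_i)=o(i)$.
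\end{proof}

The comparison with $Z_i$ also transfers rates from $W_i$ to $X_i$.

\begin{proposition}\label{prop:rate}
In Theorem~\ref{thm:crit}, suppose that $\|W_i\|_Z=O(i^{-\gamma})$ for some $\gamma\in(0,1]$, and let $\lambda=\liminf_i\frac1i\sum_{j\le i}\kappa(d_H(Z,Y_j))$. Then $d_T(X_i,Z)=O(i^{-\sigma})$ for every $0<\sigma<\min\{\lambda,\gamma\}$.
\end{proposition}

\begin{proof}
Keep the notation of the proof of Theorem~\ref{thm:crit}. Put $E_i=e^{u_i}-1$ and $\kappa_i=\kappa(d_H(Z_i,Y_i))$, so that $E_i\to0$ and $\kappa_i=\kappa(d_H(Z,Y_i))+o(1)$. By \eqref{eq:c1}, $E_{i+1}\le(1-t_i\kappa_i)E_i+C\varepsilon_i$. Summation by parts gives $\sum_{l\le j<i}t_j\kappa_j\ge\sigma\log(i/l)-C$ for all large $l$ and all $i>l$. Hence
\[
i^\sigma E_i\le C+C\sum_jj^{\sigma-1-\gamma}(1+\delta_j).
\]
The series converges, as one sees by summing over dyadic blocks. So $u_i=O(i^{-\sigma})$. Since $\sum_{j\le i}(1+\delta_j)j^{-\sigma}=O(i^{1-\sigma})$, summing \eqref{eq:radial} gives $v_i=O(i^{-\sigma})$.
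\end{proof}

For instance, let $V$ be finite-dimensional and let the $Y_i$ be independent with law $\mu$ and $\int d_T(Z,Y)^2d\mu<\infty$. By the law of the iterated logarithm, the error is almost surely $O(i^{-\sigma})$ for every $\sigma$ smaller than both $\frac12$ and $\int\kappa(d_H(M(\mu),Y))\,d\mu$.

\section{Rate of convergence for cyclic data}\label{sec:rate}

From now on $Y_{i+k}=Y_i$, the measure $\mu$ is uniform on $Y_1,\dots,Y_k$ (counted with multiplicity), and $Z=X^*=M(\mu)$. States are states at $Z$, and $|\cdot|=|\cdot|_Z$. Constants may depend on the data and on $X_1$. Congruences commute with $*_t$, so for matrices we may assume that $Z=I$.

\subsection{Mathematical preliminaries}

Let $D_j$ and $S_j$ belong to the pair $(Z,Y_j)$, and put
\[
\kappa_j=\kappa(D_j),\quad w_j=w(D_j),\quad N_j=m_Z(Y_j)Y_j=\kappa_jZ+D_jS_j,\quad\lambda=\frac1k\sum_j\kappa_j.
\]
Since $F(Z)=\rho Z$, we have
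\begin{equation}\label{eq:r}
\frac1k\sum_jD_jS_j=rZ,\qquad r=\rho-\lambda\ge\frac{D_*}k,\qquad D_*=\max_jD_j.
\end{equation}
For the inequality, apply a state at which $S_j$ takes the value $1$.

Fix a state $\omega_0$. Let $V_0=\ker\omega_0$, on which $|\cdot|$ is a norm equivalent to $\|\cdot\|_Z$, and let $\pi U=U-\omega_0(U)Z$. For small $H\in V_0$ and $X=Z+H$, define
\[
\vartheta_j=\frac{m_X(Y_j)}{m_Z(Y_j)}-1,\qquad
a_j=\log\frac{\alpha_Z(Y_j)}{\alpha_X(Y_j)},\qquad
b_j=\log\frac{\beta_Z(Y_j)}{\beta_X(Y_j)}.
\]
The numbers $\vartheta_j$, $e^{a_j}-1$ and $e^{b_j}-1$ all lie in $[\alpha_Z(H),\beta_Z(H)]$. The formula for the gradient of $\log m$ gives
\begin{equation}\label{eq:theta}
\vartheta_j=w_ja_j+(1-w_j)b_j+O(|H|^2).
\end{equation}
Put $G(H)=F(X)-F(Z)=\frac1k\sum_j\vartheta_jN_j$ and
\begin{equation}\label{eq:f}
f(H)=F(X)-\omega_0(F(X))X=-\rho H+\pi G(H)+O(|H|^2).
\end{equation}

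We follow the iterates through $H_p=X_{pk+1}/\omega_0(X_{pk+1})-Z$, which tends to $0$ by Theorem~\ref{thm:crit}. Start a cycle at $X=Z+H_p$, as homogeneity allows. Each step has length $O(1/p)$, so by Lemma~\ref{lem:lin}, applied with base point $X$, the $j$th step adds $\frac1{pk}\Log_XY_j+O(p^{-2})$. The cycle thus ends at $X+\frac1p(F(X)+\bar o(X)X)+O(p^{-2})$. After normalization this reads
\begin{equation}\label{eq:cycle}
H_{p+1}=H_p+\frac1pf(H_p)+O(p^{-2}).
\end{equation}

Call $\sigma\in(0,1)$ \emph{admissible} if there are a norm $\|\cdot\|_*$ on $V_0$, equivalent to $|\cdot|$, and a constant $C$ such that
\begin{equation}\label{eq:adm}
\|H+tf(H)\|_*\le\big(1-\sigma t+Ct\|H\|_*\big)\|H\|_*
\end{equation}
for all sufficiently small $t\ge0$ and $H\in V_0$.

\begin{lemma}\label{lem:adm}
If $\sigma$ is admissible, then $d_T(X_i,Z)=O(i^{-\sigma})$.
\end{lemma}

\begin{proof}
Suppose that $0<s<1$, that $e_p\ge0$ is summable, and that $x_p\ge0$ eventually satisfies
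\[
x_{p+1}\le(1-s/p+e_p)x_p+Cp^{-2}.
\]
Then $(p+1)^sx_{p+1}\le(1+2e_p)p^sx_p+2Cp^{s-2}$, so $x_p=O(p^{-s})$. By \eqref{eq:cycle} and \eqref{eq:adm}, this applies to $x_p=\|H_p\|_*$ with $s=\sigma/2$ and $e_p=0$. It then applies again with $s=\sigma$ and $e_p=Cx_p/p$.

Consecutive iterates are $O(1/i)$ apart, so $d_H(X_i,Z)=O(i^{-\sigma})$. For cyclic data $W_i=O(1/i)$, and summing \eqref{eq:radial} completes the proof.
\end{proof}

\subsection{Upper bounds on the error}

\begin{theorem}[Rate]\label{thm:rate}
Suppose that $Y_1,\dots,Y_k\in\Omega$ are not all proportional, and let $R=\max_{j,l}d_H(Y_j,Y_l)$. Then $\kappa(R)\le\lambda<1$, and for every initial point
\[
d_T(X_i,X^*)=O(i^{-\lambda}).
\]
\end{theorem}

\begin{proof}
The point $Z$ is a positive combination of the $Y_l$, and Hilbert balls are closed under such combinations. So $D_j\le R$ for all $j$, and $\lambda\ge\kappa(R)$. Some $D_j$ is positive, so $\lambda<1$.

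If all the $\vartheta_j$ lie in $[c,c']$, then $\sum_j\vartheta_jD_jS_j/k$ lies between $crZ$ and $c'rZ$ by \eqref{eq:r}. Therefore
\begin{equation}\label{eq:G}
|G(H)|\le r\osc(\vartheta),\qquad\osc(\vartheta):=\max_j\vartheta_j-\min_j\vartheta_j.
\end{equation}
For small $t$, formula \eqref{eq:f} gives
\begin{equation}\label{eq:step}
|H+tf(H)|\le(1-\rho t)|H|+t|G(H)|+O(t|H|^2).
\end{equation}
Since $\osc(\vartheta)\le|H|$, the number $\rho-r=\lambda$ is admissible.
\end{proof}

The same argument shows that every $\sigma<1$ is admissible when the data are all proportional. For small $n$ or $k$ there are also rates that do not depend on the spread of the data.

\begin{lemma}[Small sizes]\label{lem:small}
A number $\sigma\in(0,1)$ is admissible in each of the following cases:
\begin{enumerate}
\item $\Omega=\SPD3$ and $\sigma\le1/k$;
\item $\Omega=\SPD n$ with $n\le2$;
\item $k\le2$, or $k=3$ and $\sigma<1/3$, for any $\Omega$.
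\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $Z=I$, and let $h_1\ge h_2\ge h_3$ be the eigenvalues of $H$. We omit errors of order $|H|^2$. Define $c_j$ in the same way as $a_j$ and $b_j$, using the middle eigenvalues of $Y_j$ and $Y_jX^{-1}$. By the min-max principle, $a_j,b_j,c_j\in[h_3,h_1]$. Also $a_j+b_j+c_j=\log\det X=h_1+h_2+h_3$. Hence $h_2+h_3\le a_j+b_j\le h_1+h_2$. Writing \eqref{eq:theta} as $\vartheta_j=w_j(a_j+b_j)+(1-2w_j)b_j$, we find
\[
h_3+w_j(h_2-h_3)\le\vartheta_j\le h_1-w_j(h_1-h_2).
\]
Since $w_j\ge w(D_*)$, it follows that $\osc(\vartheta)\le(1-w(D_*))|H|$. By \eqref{eq:G} and \eqref{eq:step}, $\sigma$ is admissible if it is at most $\lambda+rw(D_*)$. By \eqref{eq:r},
\[
\lambda+rw(D_*)\ge\kappa(D_*)+\frac{1-\kappa(D_*)}k\ge\frac1k.
\]

2. For $n=1$ the space $V_0$ is zero. For $n=2$, again omitting errors of order $|H|^2$, we have $a_j+b_j=h_1+h_2$. Therefore $h_2+w_j|H|\le\vartheta_j\le h_1-w_j|H|$. Let $x,x'$ be orthonormal eigenvectors for the larger and smaller eigenvalues of $G(H)$, and put $s_j=x^TS_jx$ and $s_j'=x'^TS_jx'$. Then $s_j+s_j'=\operatorname{tr}S_j=1$, and \eqref{eq:r} gives
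\[
|G(H)|=\frac1k\sum_j\vartheta_jD_j(s_j-s_j')\le r|H|-\frac1k\sum_jw_jD_j|H|=(\rho-1)|H|.
\]
Now use \eqref{eq:step}.

3. For $k=1$ we have $\lambda=1$. So let $k\in\{2,3\}$, and put $\sigma_2=1$ and $\sigma_3=1/3$. By \eqref{eq:r}, $k\rho\ge D_*+2\kappa(D_*)\ge2$, so $\rho\ge\sigma_k$.

We first find states $\phi_j$, depending on $H$, such that
\begin{equation}\label{eq:phi}
\vartheta_j=\phi_j(H)+O(|H|^2),\qquad\phi_j(N_j)\le2\kappa_j+D_j-1+O(|H|).
\end{equation}
Let $\omega$ be a state minimizing $\omega(Y_j)$, and let $\omega'$ be a state minimizing $\omega'(Y_j)/\omega'(X)$. Then $\omega(X)\le e^{a_j}\le\omega'(X)$, and both states take the value $\kappa_j+O(|H|)$ at $N_j$. Choose a convex combination $\phi^-$ of them with $\phi^-(X)=e^{a_j}$. Choose any state $\phi^+$ with $\phi^+(X)=e^{b_j}$; it satisfies $\phi^+(N_j)\le\kappa_j+D_j$. By \eqref{eq:theta}, the state $\phi_j=w_j\phi^-+(1-w_j)\phi^+$ satisfies \eqref{eq:phi}.

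The matrix $Q_{jl}=\phi_j(N_l)/k$ has row sums $\rho$ and entries $Q_{jl}\ge\kappa_l/k$. Since $k\rho\ge D_j+\sum_l\kappa_l$, the bound \eqref{eq:phi} gives
\[
k\sum_{l\ne j}Q_{jl}\ge1-\kappa_j+\sum_{l\ne j}\kappa_l-O(|H|).
\]
We claim that for $j\ne j'$,
\[
\Gamma_{jj'}:=Q_{jj'}+Q_{j'j}+\sum_{l\ne j,j'}\min\{Q_{jl},Q_{j'l}\}\ge\sigma_k-O(|H|).
\]
For $k=2$, add the bounds for the two rows. For $k=3$, we may assume that the minimum is $Q_{jl}$; then add the bound for row $j$ to $kQ_{j'j}\ge\kappa_j$.

For $t\le1/(2\rho)$ the matrix $P=(1-\rho t)I+tQ$ is stochastic, and $\sum_l\min\{P_{jl},P_{j'l}\}=t\Gamma_{jj'}$. Subtracting the common part of two rows (Dobrushin's estimate, see \cite{Sen}) gives
\[
\osc(Pc)\le(1-\sigma_kt+Ct|H|)\osc(c),\qquad c\in\R^k.
\]

Given $\sigma<\sigma_k$, put $L=1/(\sigma_k-\sigma)$ and define
\[
\|H\|_*=\inf\Big\{\osc(c)+L|U|:\ H=\frac1k\sum_lc_l\,\pi N_l+U,\ c\in\R^k,\ U\in V_0\Big\}.
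\]
This norm is equivalent to $|\cdot|$, because $\|H\|_*\le L|H|$ and $|H|\le r\osc(c)+|U|$. For any such representation of $H$, formula \eqref{eq:phi} gives $\osc(\vartheta-Qc)\le|U|+O(|H|^2)$. By \eqref{eq:f}, the vector $H+tf(H)$ is represented by $(1-\rho t)c+t\vartheta$ and $(1-\rho t)U+O(t|H|^2)$. Hence
\[
\|H+tf(H)\|_*\le(1-\sigma_kt+Ct|H|)\osc(c)+(1-\rho t+t/L)\,L|U|+Ct|H|^2.
\]
Since $\rho-1/L\ge\sigma$, taking the infimum over representations proves \eqref{eq:adm}.
\end{proof}

\subsection{The exact exponent}

Let $\Omega=\SPD n$ with $n\ge2$, and normalize $Z=I$. Suppose that the smallest and largest eigenvalues of each $Y_j$ are simple, with unit eigenvectors $x_j$ and $y_j$. Then $f$ is smooth near $0$. By \eqref{eq:theta} and \eqref{eq:f}, its derivative at $0$ is
\begin{equation}\label{eq:J}
JH=-\rho H+\frac1k\sum_j\big(w_j\,x_j^THx_j+(1-w_j)\,y_j^THy_j\big)D_j\,\pi S_j.
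\end{equation}
Let $\tau$ be the smallest real part of an eigenvalue of $-J$ on $V_0$. The proof of the lower bound below is a discrete asymptotic integration argument in the style of Levinson; compare \cite{BL}.

\begin{theorem}[Exact exponent]\label{thm:exact}
Under these assumptions $\tau\ge\lambda$, and $d_T(X_i,X^*)=O(i^{-\sigma})$ for every $\sigma<\min\{\tau,1\}$ and every $X_1$. If $\tau<1$, then
\[
\liminf_{i\to\infty}\,i^\tau d_T(X_i,X^*)>0
\]
for all $X_1$ in an open dense subset of $\SPD n$.
\end{theorem}

\begin{proof}
Letting $H\to0$ in \eqref{eq:adm} with $\sigma=\lambda$ gives $|(I+tJ)H|\le(1-\lambda t)|H|$ for small $t$. Hence $\tau\ge\lambda$. For $0<\sigma<\min\{\tau,1\}$, there is a Euclidean norm on $V_0$ for which $\|I+tJ\|_*\le1-\sigma t$ for small $t$. So $\sigma$ is admissible, and Lemma~\ref{lem:adm} gives the upper bound.

Now let $\tau<1$, and fix such a norm with $\tau/2<\sigma<\tau$. The step sizes in cycle $p$ are smooth functions of $1/p$, and $X*_tY_j$ is smooth in $(X,t)$ near $(I,0)$. Thus $H_{p+1}$ is a smooth function of $(H_p,1/p)$ near $(0,0)$, and \eqref{eq:cycle} can be written as
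\[
H_{p+1}=(I+J/p)H_p+\mathcal R_p(H_p).
\]
For small $H$ and large $p$, the remainder and its derivative satisfy
\[
\|\mathcal R_p(H)\|_*\le C\big(\|H\|_*^2/p+p^{-2}\big),\qquad
\|\mathcal R_p'(H)\|_*\le C\big(\|H\|_*/p+p^{-2}\big).
\]
Choose $\zeta\in\mathbb C$ with real part $\tau$, and a non-zero linear map $\ell:V_0\to\mathbb C$, such that $\ell\circ J=-\zeta\ell$. Put $g_p=\prod_{q=1}^{p-1}(1-\zeta/q)^{-1}$, so that $|g_p|\asymp p^\tau$. Then
\begin{equation}\label{eq:tele}
g_{p+1}\ell(H_{p+1})-g_p\ell(H_p)=g_{p+1}\ell(\mathcal R_p(H_p)).
\end{equation}
Since $H_p=O(p^{-\sigma})$, the right side is $O(p^{\tau-1-2\sigma}+p^{\tau-2})$, which is summable. So $g_p\ell(H_p)$ has a limit $\mathcal L(X_1)$. If $\mathcal L(X_1)\ne0$, then $|H_p|\ge cp^{-\tau}$ for some $c>0$ and all large $p$. This gives the lower bound, because $d_H\le2d_T$ and consecutive iterates are only $O(1/i)$ apart.

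It remains to show that $\{\mathcal L\ne0\}$ is open and dense. Fix $X_1$ and a large $p_0$. Let $X_1'$ be another initial point, put $U_p=H_p'-H_p$, and suppose that $\|U_{p_0}\|_*\le p_0^{-\sigma}$. As long as $\|U_p\|_*\le2p^{-\sigma}$, we have
\[
\|\mathcal R_p(H_p')-\mathcal R_p(H_p)\|_*\le Cp^{-1-\sigma}\|U_p\|_*,
\]
with $C$ independent of $p_0$ and $X_1'$. Hence $\|U_{p+1}\|_*\le(1-\sigma/p+Cp^{-1-\sigma})\|U_p\|_*$. If $p_0$ is large enough, induction gives
\[
\|U_p\|_*\le2(p_0/p)^\sigma\|U_{p_0}\|_*\le2p^{-\sigma}\qquad\text{for all }p\ge p_0.
\]
Summing \eqref{eq:tele} for both orbits, we obtain
\[
\big|\mathcal L(X_1')-\mathcal L(X_1)-g_{p_0}\ell(U_{p_0})\big|\le Cp_0^{\tau-\sigma}\|U_{p_0}\|_*.
\]
The map $X_1\mapsto X_{p_0k+1}$ is a homeomorphism of $\SPD n$, so this estimate shows that $\mathcal L$ is continuous. It also lets us choose $X_1'$ arbitrarily near $X_1$ so that $U_{p_0}$ is a non-zero multiple of a fixed vector outside $\ker\ell$. Since $|g_{p_0}|\asymp p_0^\tau$, we then have $\mathcal L(X_1')\ne\mathcal L(X_1)$ provided $p_0$ is large. Thus $\mathcal L$ does not vanish on any non-empty open set.
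\end{proof}

\subsection{Optimality}

Define the worst-case exponent
\[
\chi(n,k)=\inf\ \liminf_{i\to\infty}\frac{-\log d_T(X_i,X^*)}{\log i},
\]
where the infimum is over all $Y_1,\dots,Y_k,X_1\in\SPD n$.

\begin{theorem}[Optimality]\label{thm:opt}
The following statements hold.
\begin{enumerate}
\item Let $n,k\ge4$, $\lambda_0\in(0,1)$ and $\varepsilon>0$. There are diagonal $Y_1,\dots,Y_k\in\SPD n$ with $\lambda=\lambda_0$ such that, for an open dense set of initial points, $d_T(X_i,X^*)\ge i^{-\lambda_0-\varepsilon}$ for all large $i$.
\item For every sufficiently large $R$, there is a finite family of diagonal SPD matrices of Hilbert diameter at most $R$ such that, for an open dense set of initial points, $d_T(X_i,X^*)\ge i^{-300\kappa(R)}$ for all large $i$.
\item For all $n,k\ge1$,
\[
\chi(n,k)=\begin{cases}1&\text{if }\min(n,k)\le2,\\ 1/k&\text{if }\min(n,k)=3,\\ 0&\text{if }\min(n,k)\ge4.\end{cases}
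\]
\end{enumerate}
\end{theorem}

\begin{proof}
We identify diagonal matrices with vectors. Suppose that $D_j>0$, that each $S_j\in[0,1]^n$ has exactly one entry $0$ and exactly one entry $1$, and that $\sum_jD_jS_j=krI$ for some $r$. Put
\[
Y_j=e^{-r}\big(I+(e^{D_j}-1)S_j\big).
\]
Then $\Log_IY_j=-rI+D_jS_j$, so the mean is $I$ and the notation agrees with \eqref{eq:r}. Theorem~\ref{thm:exact} applies. Modulo multiples of $I$, the operator \eqref{eq:J} acts on diagonal matrices by
\begin{equation}\label{eq:Jdiag}
Jh=-(\lambda+r)h+\frac1k\sum_j\big(w_jh_j^0+(1-w_j)h_j^1\big)D_jS_j,
\end{equation}
where $h_j^0$ and $h_j^1$ are the entries of $h$ at the positions where $S_j$ equals $0$ and $1$.

We may increase $n$ by appending to each $S_j$ entries equal to the average of its original entries. This preserves the hypotheses, the value of $\lambda$, and each eigenvalue of \eqref{eq:Jdiag}. So it suffices to construct examples of the smallest size.

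1. For $0<s<1$, put
\[
B_1=(1,0,s,s),\quad B_2=(0,1,s,s),\quad B_3=(s,s,1,0),\quad B_4=(s,s,0,1).
\]
Write $k=k_1+k_2+k_3+k_4$ with $k_l\ge1$, and let $T>0$. Take $k_l$ copies of $S_j=B_l$, each with $D_j=T/k_l$. Then $kr=T(1+2s)$. For $h=(1,1,-1,-1)$, the sum in \eqref{eq:Jdiag} is $T(B_1+B_2-B_3-B_4)=T(1-2s)h$. Therefore
\begin{equation}\label{eq:tau}
\tau\le\lambda+\frac{4sT}k.
\end{equation}
The number $\lambda=\frac1k\sum_lk_l\kappa(T/k_l)$ does not depend on $s$, and takes every value in $(0,1)$ as $T$ varies. Choose $T$ so that $\lambda=\lambda_0$, and then $s$ so small that $\tau<\min\{1,\lambda_0+\varepsilon\}$.

2. Put $D=(R-\log8)/2$ and $\nu=\lceil e^D\rceil$. We take $n=\nu+5$ and $k=\nu+32$, and use two families of data. The first consists of eight copies of each of the vectors
\[
(B_l;\ u_0;\ u,\dots,u),\qquad1\le l\le4,
\]
with $D_j=D$. The second consists of the $\nu$ vectors
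\[
(s,s,s,s;\ 0;\ e^{-D},\dots,e^{-D},1,e^{-D},\dots,e^{-D}),
\]
with $D_j=2D$, where the entry $1$ occupies each of the last $\nu$ positions in turn. The condition $\sum_jD_jS_j=krI$ becomes
\[
kr=8D(1+2s)+2D\nu s=32Du_0=32Du+2D\big(1+(\nu-1)e^{-D}\big),
\]
which determines $r$, $u_0$ and $u$. Since $0\le(\nu-1)e^{-D}<1$, both $u_0$ and $u$ lie in $(\frac18,1)$ when $s$ is small.

For $h=(1,1,-1,-1;0;0,\dots,0)$, the second family contributes nothing to the sum in \eqref{eq:Jdiag}, and the first contributes $8D(1-2s)h$. Thus $\tau\le\lambda+O(s)$. Moreover,
\[
\lambda\le32e^{-D}\kappa(D)+\kappa(2D)\le33\,\kappa(2D)\le264\,\kappa(R).
\]
Here we used that $e^x\kappa(x)$ is increasing and that $e^{-D}\kappa(D)/\kappa(2D)=(1+e^{-D})/2$. So $\tau<300\kappa(R)<1$ when $R$ is large and $s$ is small.

To bound the diameter, consider the vectors $e^rY_j$. In the first family, all entries lie in $[1,e^D]$, and the last $\nu$ entries are at least $e^D/8$. In the second family, the first five entries do not depend on $j$ and lie in $[1,2]$ for small $s$, while the last $\nu$ entries lie in $[e^D,e^{2D}]$. The entrywise ratios within either family therefore lie in $[e^{-D},e^D]$. The ratios of a member of the first family to a member of the second lie in $[e^{-D}/8,e^D]$. Hence the diameter is at most $2D+\log8=R$.

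3. The lower bounds on $\chi$ follow from Lemmas~\ref{lem:adm} and~\ref{lem:small}. If all the $Y_j$ equal $Y\ne X_1$, then $d_T(X_i,Y)=d_T(X_1,Y)/i$, so $\chi(n,k)\le1$ always. Part 1 gives $\chi(n,k)=0$ for $n,k\ge4$. It remains to prove that $\chi(n,k)\le1/k$ for $n,k\ge3$.

Let $n=3$ and $T>0$. Take one copy of $(1,0,s)$ with $D_j=T$, take $k-2$ copies of $(0,1,s)$ with $D_j=T_2/(k-2)$, and take one copy of $(0,s,1)$ with $D_j=T_3$. The condition $\sum_jD_jS_j=krI$ holds with $kr=T$ if
\[
T_2+sT_3=T,\qquad s(T+T_2)+T_3=T.
\]
For small $s>0$ this system has a positive solution, and $T_2,T_3\to T$ as $s\to0$. The operator \eqref{eq:Jdiag} then converges, and its limit has the eigenvector $(0,0,1)$ with eigenvalue
\[
-\lambda-\frac Tk+\frac{(1-w(T))T}k=-\lambda-\frac{1-\kappa(T)}k,
\]
where $\lambda$ takes its limiting value. That value tends to $0$ as $T\to\infty$. By continuity of the spectrum, for any $\varepsilon>0$ we can choose $T$ and then $s$ so that $\tau<1/k+\varepsilon$. Theorem~\ref{thm:exact} now gives $\chi(n,k)\le1/k$.
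\end{proof}

\begin{remark}
Up to a common scalar, the data \eqref{eq:example} are those of part 1 with $k=4$, $T=\log1000$ and $s=1/999$. By \eqref{eq:tau}, $\tau\le2(\log1000)/999<0.014$. At this rate, halving the error multiplies the number of steps by more than $10^{21}$. For the same data, the error bound of Theorem~\ref{thm:exist} is multiplied by $0.999$ with each pass through the four matrices.
\end{remark}

\section{Conclusions}

The inductive Thompson mean exists for every probability measure with a finite first moment on the interior of a closed normal cone, and it obeys the ergodic theorem with no further assumption. Its speed differs sharply from that of the arithmetic mean. For cyclic data the guaranteed exponent is $\lambda$, which can be exponentially small in the diameter, and no positive exponent holds uniformly once there are four matrices of size four. For computation, the linearly convergent iteration of Theorem~\ref{thm:exist} is therefore preferable.

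Some finer questions remain. We have not determined whether the error is exactly of order $1/i$ when $\min(n,k)\le2$, nor the best constant in part 2 of Theorem~\ref{thm:opt}. Our bound on the number of fixed point iterations is logarithmic in the inverse accuracy but exponential in $\bar D$. We do not know an algorithm for this mean whose running time is polynomial in both of these quantities and in the size of the data.

\end{document}
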